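\documentclass[11pt, journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Cfb}{C^{\sf fb}}
\newcommand{\Rlin}{R_{\sf lin}}

\title{The Value of Feedback in Gaussian and Very Noisy Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how much output feedback is worth in a broadcast channel with an arbitrary number of receivers whose noises are independent. We develop a converse that compares a feedback code with a single observer that sends no feedback, at a cost that does not depend on the number of receivers. For Gaussian channels with any numbers of antennas and receivers, it shows that feedback can at most quadruple the sum capacity. Earlier bounds allowed a factor growing almost linearly with the number of receivers. For single-antenna channels, we characterize the feedback sum capacity to within two bits, for every number of receivers and all signal-to-noise ratios (SNRs): only about $\ln {\sf SNR}$ of the strongest receivers matter, and their SNRs add. For identical very noisy channels, we show that the gain of feedback is a factor strictly larger than one and at most eight. As a consequence, feedback lowers the minimum energy per bit of the Gaussian broadcast channel, and linear feedback codes do not achieve its capacity, even with two receivers.
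\end{abstract}

\section{Introduction}

A transmitter that serves a large population is heard by many receivers at once. Each of them obtains an independent look at the signal, including the parts intended for others. Without feedback, these looks are largely wasted: the sum capacity of a scalar Gaussian broadcast channel (BC) is that of its best receiver. With feedback, the transmitter learns who overheard what, and can try to serve many receivers with one transmission. In packet erasure channels this is very effective. With $K$ receivers and erasure probability near one, feedback multiplies the sum capacity by about $K/\ln K$~\cite{Wang,Gatzianas}. It is natural to ask whether a comparable gain exists when the links are weak because of noise.

Euclidean information theory~\cite{BoradeZheng,HuangZheng} studies weak links through a quadratic approximation of the divergence. Huang, Suh and Zheng~\cite{HSZ} used it to build a bit-pipe model of networks, in which feedback has no effect on a BC. Their model feeds back decoded messages only, and they leave open what can be gained by going beyond decode-and-forward. We take up the operational form of this question, in which the received signals themselves are fed back and any code is allowed.

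For Gaussian noise the question has a long history. Feedback at most doubles the capacity of a point-to-point channel~\cite{CoverPombra}, and Thomas~\cite{Thomas} proved the same for the multiple-access channel with any number of users. For the BC, feedback is useless under physical degradation~\cite{ElGamal}, but Ozarow and Leung~\cite{OzarowLeung} showed that it helps when the noises are independent. Their linear code was extended and improved in~\cite{Kramer,Elia,AMF}, and Belhadj Amor, Steinberg and Wigger~\cite{ASW} found the best sum rate of all linear codes for receivers with equal SNRs. The capacity has remained unknown, and for large $K$ even its order of magnitude was unknown. At a fixed SNR, linear codes achieve a bounded sum rate. On the other hand, the cut-set bound and the physically degraded outer bound of~\cite{OzarowLeung} both grow like $\frac12\ln K$. At low SNR, they allow feedback gains of $K$ and $K/(1+\frac12+\cdots+\frac1K)$ respectively.

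We make two contributions. The first is a converse that does not depend on $K$. Let $C(P)$ and $\Cfb(P)$ be the sum capacities of a multi-antenna Gaussian BC with power $P$, without and with feedback. We prove that
\begin{align}\label{eq:main}
\Cfb(P)\le \frac{L}{L-1}\,C(LP)\qquad\text{for every } L>1 .
\end{align}
In particular $\Cfb\le 4C$, which is a broadcast counterpart of the theorem of Thomas. For the scalar channel with SNRs $g_1\ge g_2\ge\cdots$, a refinement of~\eqref{eq:main} and a matching code give
\begin{align}\label{eq:main2}
\Cfb=\frac12\ln\,(1+g_1+\cdots+g_m)\pm 2\text{ bits},\qquad m=\lceil \ln(1+g_1)\rceil+2 .
\end{align}
The converse also applies to very noisy discrete channels, with a factor of $8$ in place of $4$.

The second contribution shows that the gain does not disappear in the very noisy limit. We construct a nonlinear code that multiplies the sum capacity by a constant larger than one for every $K\ge2$, and by at least $1.13$ for large $K$. Linear codes have no gain in this limit, so they are not optimal. Thus the prediction of the Euclidean model, that feedback does not matter in a BC, is operationally correct up to a universal constant factor, but not exactly.

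Our converse combines two known tools. One is the comparison with an artificial receiver, which goes back to Sato~\cite{Sato} and was developed by Gohari and Nair~\cite{GohariNair}. The other is reverse hypercontractivity, which was introduced as a smoothing device for converses by Liu, van Handel and Verd\'u~\cite{LvHV}, and applied to relay channels by Liu and \"Ozg\"ur~\cite{LiuOzgur}. These two works apply it to a whole block with the channel input held fixed, which feedback does not permit. Our new step is to apply it one symbol at a time, backward from the end of the block, in such a way that the costs of all the receivers and all the symbols add up to a single mutual information. Our code follows the principle of exchanging overheard signals~\cite{Dueck,Wang,MAT,ShayevitzWigger,VP}. What is new there is the source of the gain, namely the independent fluctuations of the information density of a short inner code.

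The paper proceeds as follows. Section~\ref{sec:prel} describes the model and reviews the known results that we use. Section~\ref{sec:converse} develops the converse for general channels. We apply it to Gaussian channels in Section~\ref{sec:gauss}, and study the very noisy regime in Section~\ref{sec:noisy}. Sections~\ref{sec:disc} and~\ref{sec:concl} contain discussions and the conclusion.

\section{Broadcast Channels with Feedback}\label{sec:prel}

This section sets up the problem and states three known results. Information is measured in nats unless stated otherwise.

\subsection{Channel Model}

At time $t\in[1:n]$ the transmitter sends $X_t$, and receiver $k\in[1:K]$ observes
\[
Y_{k,t}=F_k(X_t,Z_{k,t}).
\]
The noises $Z_{k,t}$ are independent across $k$ and $t$, and identically distributed in $t$. We write $W_k(\cdot|x)$ for the law of $Y_{k,t}$ given $X_t=x$. This model includes every discrete memoryless BC whose outputs are conditionally independent given the input.

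The messages $M=(M_1,\ldots,M_K)$ are independent, and $M_k$ is uniform on $J_k$ values. In a feedback code, $X_t$ is a function of $M$, of the past outputs of all the receivers, and of private randomness $\omega$ that is independent of the messages and the noises. Receiver $k$ estimates $M_k$ from $Y_k^n$, with error probability $\varepsilon_k$. Achievable rates are defined as usual, with $\varepsilon_k\to0$. We denote by $\Cfb$ the supremum of achievable sum rates, and by $C$ the corresponding quantity without feedback.

\subsection{Gaussian Channels}

The vector Gaussian BC has input $X\in\mathbb{R}^d$ and outputs
\[
Y_k=H_kX+Z_k,\qquad Z_k\sim{\cal N}(0,I),
\]
with fixed matrices $H_k$ and the power constraint $\frac1n\sum_t\E\|X_t\|^2\le P$. The scalar BC is the case $Y_k=\sqrt{g_k}X+Z_k$ with $P=1$. We order its SNRs as $g_1\ge\cdots\ge g_K>0$, and set $g_k=0$ for $k>K$. Its sum capacity without feedback is $\frac12\ln(1+g_1)$.

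The first result that we need is the reverse hypercontractive inequality, in the case where one of the two exponents is zero.

\begin{lemma}[Borell~\cite{Borell}]\label{lem:borell}
Let $Z,Z',Z''$ be independent standard Gaussian vectors. Let $0<p<1$ and $0\le\rho^2\le1-p$. For every measurable $f$ that lies between two positive constants,
\[
\E\Big[\ln \E\big[f(\rho Z'+\sqrt{1-\rho^2}Z'')\,\big|\,Z'\big]\Big]\ \ge\ \frac1p\ln\E\big[f(Z)^p\big].
\]
\end{lemma}

The second result says that Sato's bound is tight without feedback. Let $H$ be the matrix obtained by stacking $H_1,\ldots,H_K$.

\begin{lemma}[\cite{VJG,YuCioffi}]\label{lem:sato}
The vector Gaussian BC satisfies $C(P)=\inf_\Sigma C_\Sigma(P)$, where
\[
C_\Sigma(P)=\max_{A\succeq0,\ {\rm tr}A\le P}\ \frac12\ln\frac{\det(\Sigma+HAH^T)}{\det\Sigma},
\]
and $\Sigma$ ranges over the positive definite matrices whose $K$ diagonal blocks are identities.
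\end{lemma}

The third result concerns \emph{linear feedback codes}. In such a code, $X_t$ is an arbitrary function of the messages plus a linear function of the past outputs. The decoders are unrestricted.

\begin{lemma}[Achievability in~\cite{AMF}, converse in~\cite{ASW}]\label{lem:linear}
For the scalar BC with $K\ge2$ receivers of equal SNR $g$, the supremum of the sum rates of linear feedback codes is
\[
\Rlin(K,g)=\frac12\ln(1+g\phi),
\]
where $\phi$ is the unique solution in $[1,K]$ of $(1+g\phi)^{K-1}=\big(1+g\phi(1-\phi/K)\big)^K$.
\end{lemma}

It is convenient to express this in terms of $r=2\Rlin(K,g)$. Taking $K$-th roots in the equation for $\phi$ and substituting $g\phi=e^r-1$ gives
\begin{align}\label{eq:phi}
\phi=K\,\frac{1-e^{-r/K}}{1-e^{-r}},\qquad g=\frac{e^r-1}{\phi}.
\end{align}
Since $\phi\le r/(1-e^{-r})$, we have $g\ge(2\sinh(r/2))^2/r\ge r$. Hence
\begin{align}\label{eq:linlow}
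\Rlin(K,g)\le g/2\qquad\text{for all $K$ and $g$.}
\end{align}

\subsection{Very Noisy Channels}

A very noisy family of channels on finite alphabets has the form
\begin{align}\label{eq:vn}
W_\epsilon(y|x)=Q(y)\big(1+\epsilon\,\xi(x,y)\big),\qquad \epsilon\to0 .
\end{align}
Here $Q$ is a strictly positive distribution, $\sum_yQ(y)\xi(x,y)=0$ for every $x$, and the functions $\xi(x,\cdot)$ are not all equal. Let $\bar\xi(y)=\sum_xP_X(x)\xi(x,y)$. The local approximation of the divergence gives, uniformly in $P_X$,
\begin{align}\label{eq:local}
I(X;Y)=\frac{\epsilon^2}{2}\sum_{x,y}P_X(x)Q(y)\big(\xi(x,y)-\bar\xi(y)\big)^2+O(\epsilon^3).
\end{align}
The capacity of the link is therefore $C(W_\epsilon)=\kappa\epsilon^2+O(\epsilon^3)$ for some $\kappa>0$. If $K$ receivers observe independent copies of one channel $W$, then without feedback any of them can decode all the messages. Thus $C=C(W)$ for every $K$.

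\section{A New Converse}\label{sec:converse}

Without feedback, all the receivers can be replaced by one observer that simulates each of them. With feedback this argument fails, because the code is tailored to the actual noises of the receivers, which an observer does not see. We show that the argument can be repaired if the observer has a somewhat better channel, in the following sense.

\begin{definition}\label{def:dom}
Let $0<p\le1$. A channel $V(d\bar y|x)$ is \emph{$p$-dominant} for receiver $k$ if there is a Markov kernel $T_k(dy|\bar y)$ with the following property. For every input $x$ and every measurable $f$ that lies between two positive constants,
\begin{align}\label{eq:dom}
\int\ln (T_kf)(\bar y)\,V(d\bar y|x)\ \ge\ \frac1p\ln\int f(y)^p\,W_k(dy|x),
\end{align}
where $(T_kf)(\bar y)=\int f(y)T_k(dy|\bar y)$.
\end{definition}

We allow the observer to be given the actual outputs of a set $\cS$ of receivers. The set $\cS$ will be empty except in the proof of~\eqref{eq:main2}.

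\begin{theorem}\label{thm:general}
Partition the receivers into two sets $\cS$ and $\cW$. Suppose that $V$ is $p$-dominant for every $k\in\cW$. Let $\bar Y_t$ be the output of $V$ with input $X_t$, generated with fresh randomness and not fed back, and put $O_t=(\bar Y_t,Y_{\cS,t})$. Then every feedback code satisfies
\begin{align}\label{eq:general}
\sum_{k=1}^K\big[(1-\varepsilon_k)\ln J_k-\ln2\big]\ \le\ \frac1p\sum_{t=1}^nI(X_t;O_t).
\end{align}
Consequently $\Cfb\le\frac1p\sup I(X;\bar Y,Y_\cS)$, where the supremum is over the input distributions that meet the power constraint, if there is one.
\end{theorem}

\begin{IEEEproof}
Let $D_k$ be the decoder of receiver $k$. We turn it into a probability distribution on the messages,
\[
\psi_k(m|y^n)=\frac12\,{\bf 1}\{D_k(y^n)=m\}+\frac1{2J_k}.
\]
This function lies in $[\frac1{2J_k},1]$, and
\begin{align}\label{eq:start}
\E\ln\psi_k(M_k|Y_k^n)\ge-\ln2-\varepsilon_k\ln J_k .
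\end{align}

For $k\in\cW$, we now replace the outputs of receiver $k$ by simulated ones, starting from the end of the block. For $t\in[0:n]$ define
\begin{align*}
\psi_{k,t}(m|y^t,\bar y_{t+1}^n)&=\int\psi_k(m|y^n)\prod_{s=t+1}^nT_k(dy_s|\bar y_s),\\
a_{k,t}&=\E\ln\psi_{k,t}(M_k|Y_k^t,\bar Y_{t+1}^n).
\end{align*}
Each $\psi_{k,t}$ is again a probability distribution in $m$, with values in $[\frac1{2J_k},1]$.

To compare $a_{k,t}$ with $a_{k,t-1}$, we condition on the past of the system and the \emph{future} of the observer:
\[
\cG_t=\big(M,\ \omega,\ Z_\cW^{t-1},\ Y_\cS^{t-1},\ \bar Y_{t+1}^n\big).
\]
By induction on time, $X^t$ and $Y_k^{t-1}$ are functions of $\cG_t$. Therefore so is the function
\[
f(y)=\psi_{k,t}\big(M_k\,\big|\,(Y_k^{t-1},y),\bar Y_{t+1}^n\big),
\]
and we have $a_{k,t}=\E\ln f(Y_{k,t})$ and $a_{k,t-1}=\E\ln(T_kf)(\bar Y_t)$.

The noise $Z_{k,t}$ is not independent of $\cG_t$, since it is fed back. The variational formula for the divergence, applied to its conditional law, gives
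\begin{align}\label{eq:dv}
\E[\ln f(Y_{k,t})\,|\,\cG_t]\le\frac1pD\big(P_{Z_{k,t}|\cG_t}\big\|P_{Z_{k,t}}\big)+\frac1p\ln\int f(y)^p\,W_k(dy|X_t).
\end{align}
In contrast, the randomness that generates $\bar Y_t$ from $X_t$ affects nothing else, and is independent of $\cG_t$. The conditional law of $\bar Y_t$ given $\cG_t$ is thus $V(\cdot|X_t)$. By~\eqref{eq:dom}, the last term of~\eqref{eq:dv} is at most $\E[\ln(T_kf)(\bar Y_t)\,|\,\cG_t]$. Taking expectations, we get
\begin{align}\label{eq:step}
a_{k,t}\le a_{k,t-1}+\frac1pI(Z_{k,t};\cG_t).
\end{align}

Next we add up the costs in~\eqref{eq:step}. The noises of different receivers are independent, so
\begin{align*}
\sum_{k\in\cW}I(Z_{k,t};\cG_t)\le I(Z_{\cW,t};\cG_t)
\le I(Z_{\cW,t};M,\omega,Z_\cW^{t-1},O^n)
=I(Z_{\cW,t};O^n\,|\,M,\omega,Z_\cW^{t-1}).
\end{align*}
The second inequality holds because $Y_\cS^{t-1}$ and $\bar Y_{t+1}^n$ are parts of $O^n$. The equality holds because $Z_{\cW,t}$ is independent of $(M,\omega,Z_\cW^{t-1})$. Summing over $t$ with the chain rule yields
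\begin{align}\label{eq:cost}
\sum_{k\in\cW}(a_{k,n}-a_{k,0})\le\frac1pI(Z_\cW^n;O^n\,|\,M,\omega).
\end{align}

For $k\in\cW$, the distribution $\psi_{k,0}(\cdot|\bar Y^n)$ is a function of $O^n$, so $a_{k,0}\le-H(M_k|O^n)$. For $k\in\cS$ we likewise have $\E\ln\psi_k(M_k|Y_k^n)\le-H(M_k|O^n)$. Combining these bounds with~\eqref{eq:start} and~\eqref{eq:cost}, we find that the left-hand side of~\eqref{eq:general} is at most
\[
\sum_{k=1}^KI(M_k;O^n)+\frac1pI(Z_\cW^n;O^n|M,\omega)\ \le\ \frac1pI(M,\omega,Z_\cW^n;O^n).
\]
Here we used the independence of the messages and $p\le1$.

Finally, $O_t$ is generated from $X_t$ with noise that is independent of $(M,\omega,Z_\cW^n,O^{t-1},X_t)$. Hence
\[
I(M,\omega,Z_\cW^n;O^n)=\sum_tI(M,\omega,Z_\cW^n;O_t|O^{t-1})\le\sum_tI(X_t;O_t),
\]
which proves~\eqref{eq:general}. The bound on $\Cfb$ follows from the concavity of mutual information in the input distribution.
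\end{IEEEproof}

\begin{remark}[Why $K$ does not appear]
A feedback code can exploit the noise of a receiver only by letting that noise influence later inputs. Inequality~\eqref{eq:step} charges the receiver for the part of this influence that the observer can see. The noises are independent, so all the charges are paid out of the capacity of one channel. $\square$
\end{remark}

\section{Gaussian Broadcast Channels}\label{sec:gauss}

For Gaussian noise, Lemma~\ref{lem:borell} says that an observer with $L$ times the SNR is $(1-1/L)$-dominant. We first apply this to vector channels, and then sharpen the result for scalar channels.

\subsection{Vector Channels}

\begin{theorem}\label{thm:vector}
For every vector Gaussian BC with independent noises, and every $L>1$,
\[
\Cfb(P)\le\frac L{L-1}\,C(LP).
\]
In particular, writing $C=C(P)$, we have
\begin{align}\label{eq:four}
\Cfb(P)\le4C\qquad\text{and}\qquad \Cfb(P)\le C+d+\frac d2\ln\Big(2+\frac{2C}d\Big),
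\end{align}
regardless of the number of receivers and of their numbers of antennas.
\end{theorem}

\begin{IEEEproof}
Fix a matrix $\Sigma$ as in Lemma~\ref{lem:sato}. Let the observer see
\[
\bar Y=(\bar Y_1,\ldots,\bar Y_K)=\sqrt L\,HX+Z',\qquad Z'\sim{\cal N}(0,\Sigma).
\]
Put $\rho=1/\sqrt L$, and let $T_k$ map $\bar y$ to $\rho\bar y_k+\sqrt{1-\rho^2}Z''$, with $Z''$ standard Gaussian. Given $X=x$, the result is $H_kx+\rho Z_k'+\sqrt{1-\rho^2}Z''$, and $Z'_k$ is standard Gaussian. Lemma~\ref{lem:borell}, applied to $f(H_kx+\cdot)$, shows that the observer is $(1-1/L)$-dominant for every receiver.

Theorem~\ref{thm:general} with $\cS=\varnothing$ now gives $\Cfb(P)\le\frac L{L-1}C_\Sigma(LP)$. Taking the infimum over $\Sigma$ proves the first claim.

Each $C_\Sigma(P)$ is a maximum of sums of at most $d$ terms $\frac12\ln(1+\lambda_i)$, and the $\lambda_i$ scale linearly with the power. Therefore
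\[
C(LP)\le LC\qquad\text{and}\qquad C(LP)\le C+\frac d2\ln L .
\]
The first inequality with $L=2$ gives $\Cfb\le4C$. The second gives
\[
\Cfb\le C+\frac d2\ln L+\frac C{L-1}+\frac d2\cdot\frac{\ln L}{L-1}.
\]
For $L=2+2C/d$, each of the last two terms is at most $d/2$.
\end{IEEEproof}

\begin{example}
Consider the scalar BC in which all the receivers have an SNR of $0$ dB. Its sum capacity without feedback is $0.5$ bit. With a million receivers, the cut-set bound on $\Cfb$ is about $10$ bits. Theorem~\ref{thm:vector} with $L=3$ gives $\Cfb\le1.5$ bits for every $K$. $\square$
\end{example}

\begin{remark}[Rate regions]
Theorem~\ref{thm:vector} applies to each subset of the receivers, since the messages and noises of the others can be included in $\omega$. For the scalar BC with equal SNRs, the capacity region without feedback is the simplex $\sum_kR_k\le C$. The entire feedback capacity region then lies within four times that region. $\square$
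\end{remark}

\begin{remark}[Independence of the noises]
The hypothesis on the noises cannot be dropped. With perfectly anti-correlated noises, feedback already doubles the prelog of the two-receiver scalar channel~\cite{GLSW}, so the additive bound in~\eqref{eq:four} fails. $\square$
\end{remark}

\subsection{Scalar Channels}

The cut-set bound $\frac12\ln(1+g_1+\cdots+g_K)$ lets all the receivers pool their signals. The next theorem says that feedback is worth the pooling of logarithmically many receivers.

\begin{theorem}\label{thm:scalar}
Consider the scalar Gaussian BC with any number of receivers and any SNRs $g_1\ge g_2\ge\cdots$. Let $m=\lceil\ln(1+g_1)\rceil+2$ and $G=g_1+\cdots+g_m$. Then
\[
\Big|\,\Cfb-\frac12\ln(1+G)\Big|\ \le\ 2\ln2\ \text{nats}\ =\ 2\ \text{bits}.
\]
\end{theorem}

\begin{IEEEproof}
We begin with the converse. If $K\le m$, it is the cut-set bound. Otherwise let $\cS=[1:m]$, and let the observer see $\bar Y=\sqrt{mg_{m+1}}\,X+Z'$. For $k>m$, use the kernel from the proof of Theorem~\ref{thm:vector} with $\rho^2=g_k/(mg_{m+1})\le1/m$. By Lemma~\ref{lem:borell}, the observer is $(1-1/m)$-dominant for all these receivers.

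The total SNR of $(\bar Y,Y_\cS)$ is $G+mg_{m+1}\le2G$. Theorem~\ref{thm:general} gives
\[
2\Cfb\le\ln(1+2G)+\frac{\ln(1+2G)}{m-1}.
\]
Since $G\le mg_1$ and $m\ge3$, we have
\[
\ln(1+2G)\le\ln(2m)+\ln(1+g_1)\le\frac{m+1}2+(m-2)=\frac32(m-1).
\]
Hence $2\Cfb\le\ln(1+G)+\ln2+\frac32<\ln(1+G)+4\ln2$.

For the achievability, we split the strong receivers into virtual receivers of equal SNR $\gamma=G/(2m)$. Receiver $k\le m$ forms $n_k=\lfloor g_k/\gamma\rfloor$ outputs
\[
\sqrt{\gamma/g_k}\;Y_k+N_{k,v},\qquad v\in[1:n_k].
\]
The vector $N_k$ is Gaussian with covariance $I-(\gamma/g_k){\bf 1}{\bf 1}^T$, which is positive semidefinite because $n_k\gamma\le g_k$. These vectors are drawn independently over $k$ and over time. Each virtual output then equals $\sqrt\gamma X$ plus standard Gaussian noise, and all these noises are independent.

Suppose for now that the transmitter knows the added noise, so that it can compute the virtual outputs from the feedback. There are $\sum_{k\le m}n_k>G/\gamma-m=m$ virtual receivers. Using $m$ of them, Lemma~\ref{lem:linear} gives the sum rate $\Rlin(m,\gamma)$.

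The shared randomness can be removed. Run the code at a power $P'$ slightly below $1$, with average error probability $\varepsilon$. For some realization of the added noise, the conditional error probability divided by $\sqrt\varepsilon$, plus the conditional power, is at most $\sqrt\varepsilon+P'$. We fix this realization and let $\varepsilon\to0$. Since $\Rlin$ is continuous in the SNR, we obtain $\Cfb\ge\Rlin(m,\gamma)$.

It remains to bound the gap $\Delta=\ln(1+G)-r$, where $r=2\Rlin(m,\gamma)$. Note that $\Delta\ge0$, as $\gamma\phi\le\gamma m\le G$. By~\eqref{eq:phi},
\[
G=2(e^r-1)\,\Gamma,\qquad\text{where}\quad\Gamma=\frac{1-e^{-r}}{1-e^{-r/m}}\ge1 .
\]
Thus $1+G\le2\Gamma e^r$, that is, $e^\Delta\le2\Gamma$. We have $1/(1-e^{-x})\le1+1/x$ for $x>0$, and $m<\ln(1+g_1)+3\le r+\Delta+3$. Therefore
\[
\Gamma\le(1-e^{-r})\Big(2+\frac{\Delta+3}r\Big)\le\Delta+5 .
\]
It follows that $e^\Delta\le2\Delta+10$. This inequality fails for every $\Delta\ge4\ln2$, which completes the proof.
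\end{IEEEproof}

\begin{remark}[Equal SNRs]
If all the SNRs equal $g$, Theorem~\ref{thm:scalar} reads
\[
\Cfb=\frac12\ln\big(1+g\min\{K,\,1+\ln(1+g)\}\big)+O(1),
\]
uniformly in $K$ and $g$. At high SNR, the additive gain of feedback grows like $\frac12\ln K$ until $K$ reaches $\ln g$, and then stays at $\frac12\ln\ln g+O(1)$. $\square$
\end{remark}

\section{The Very Noisy Regime}\label{sec:noisy}

When the links are weak, an additive gap carries no information, and the relevant quantity is the ratio $\Cfb/C$. Throughout this section, the $K$ receivers observe independent copies of one channel. We show that the ratio stays bounded, and that it also stays bounded away from one.

\subsection{The Gain Is Bounded}

For Gaussian channels the ratio is at most $4$ by Theorem~\ref{thm:vector}. For discrete channels we use an observer whose perturbation from $Q$ is twice as large. The inequality that we need is a variant of the reverse hypercontractivity of~\cite{MOS}, and we prove it directly.

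\begin{theorem}\label{thm:discrete}
Let $W$ be a channel on finite alphabets. Suppose that some distribution $Q$ satisfies $\frac12Q(y)\le W(y|x)\le2Q(y)$ for all $x$ and $y$. Then for every $K$,
\[
\Cfb\le2\,C(V),\qquad\text{where } V(y|x)=2W(y|x)-Q(y).
\]
In particular, for the very noisy family~\eqref{eq:vn}, we have $\Cfb\le(8+O(\epsilon))\,C$ uniformly in $K$.
\end{theorem}

\begin{IEEEproof}
The hypothesis implies $0\le V\le\frac32W$, so $V$ is a channel. Let $T$ keep its input with probability $\frac12$, and otherwise replace it by a sample from $Q$. We show that $V$ is $\frac12$-dominant with this kernel.

Fix $x$, and write $\E_V$ and $\E_W$ for expectations under $V(\cdot|x)$ and $W(\cdot|x)$. Since~\eqref{eq:dom} is invariant under scaling of $f$, we may assume $\E_Qf=1$. Then $Tf=\frac{1+f}2$ and $\E_W[f-1]=\frac12\E_V[f-1]$. For $u>0$ we claim that
\begin{align}\label{eq:scalarineq}
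0\le\frac{u-1}2-\ln\frac{1+u}2\le\frac23(\sqrt u-1)^2 .
\end{align}
The middle and right expressions vanish at $u=1$ together with their first derivatives. Their second derivatives are $(1+u)^{-2}$ and $\frac13u^{-3/2}$. The ratio $u^{3/2}/(1+u)^2$ is largest at $u=3$, where it equals $3\sqrt3/16<\frac13$. This proves~\eqref{eq:scalarineq}.

Using $V\le\frac32W$, we now get
\begin{align*}
\E_V\ln\frac{1+f}2&\ge\frac12\E_V[f-1]-\frac23\E_V(\sqrt f-1)^2\\
&\ge\E_W[f-1]-\E_W(\sqrt f-1)^2
=2\big(\E_W\sqrt f-1\big)\ge2\ln\E_W\sqrt f .
\end{align*}
This is~\eqref{eq:dom} with $p=\frac12$, so Theorem~\ref{thm:general} gives the first claim. For the family~\eqref{eq:vn} we have $V=W_{2\epsilon}$, whose capacity is $4\kappa\epsilon^2+O(\epsilon^3)$.
\end{IEEEproof}

Some hypothesis on $W$ is necessary. The packet erasure channels of~\cite{Wang,Gatzianas} have unbounded likelihood ratios, and their feedback gain is unbounded in $K$.

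\subsection{The Gain Is Strictly Larger than One}

Consider a short code whose rate is above capacity. Its information density fluctuates independently at different receivers. Now and then, an unintended receiver can decode a packet that the intended one cannot. What the latter lacks can then be sent in a transmission that serves both of them. We first give the rate of this exchange for an arbitrary inner code.

Fix an input distribution $P_X$ with finite support, and let $I_0=I(X;Y)>0$. An \emph{inner code} consists of codewords $x(1),\ldots,x(J)$ of length $b$ over this support, and a map $S$ from output blocks to $[0:J]$. Let $U$ be uniform on $[1:J]$. For the rest of this section, $Y_1,\ldots,Y_K$ denote the output blocks when $x(U)$ is sent, and $S_j=S(Y_j)$. Define
\[
A=I(U;Y_1,S_2,\ldots,S_K),\qquad A_1=I(U;Y_1),\qquad D=(K-1)H(S_2|U).
\]

\begin{lemma}\label{lem:exchange}
For every inner code, the sum rate
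\[
R=I_0\cdot\frac{2A}{2bI_0+A-A_1+D}
\]
is achievable with feedback, using only inputs in the support of $P_X$.
\end{lemma}

\begin{IEEEproof}
Let $B=H(S_2,\ldots,S_K|Y_1)$. The outputs are independent given $U$, so
\[
B=I(U;S_2,\ldots,S_K|Y_1)+H(S_2,\ldots,S_K|U)=A-A_1+D .
\]

The code has two phases. In the first phase, each message $M_k$ in turn is encoded by a random outer code of length $N$ over $[1:J]$, with rate just below $A$. It is sent in $N$ inner blocks. Let ${\bf S}_{jk}$ be the sequence of the $N$ values of $S$ at receiver $j\ne k$ during these blocks. It is known to receiver $j$, and through the feedback also to the transmitter. By the channel coding theorem, receiver $k$ can decode $M_k$ once it has ${\bf S}_{jk}$ for all $j\ne k$.

By the Slepian--Wolf theorem~\cite{SlepianWolf}, receiver $k$ recovers these sequences from its own outputs and from a random bin index of each, at a rate just above $B/(K-1)$. Indeed, $S_2,\ldots,S_K$ are exchangeable given $Y_1$. The conditional entropy of any $s$ of them, given $Y_1$ and the others, is therefore at most $sB/(K-1)$.

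In the second phase, for each pair $\{j,k\}$, the transmitter sends the modular sum of the bin indices of ${\bf S}_{jk}$ and ${\bf S}_{kj}$. It uses a point-to-point code of rate just below $I_0$, which both receivers decode. Each of them knows one of the two indices and obtains the other.

Up to arbitrarily small losses, the code delivers $KNA$ nats in
\[
KNb+\binom K2\frac{NB}{(K-1)I_0}=KN\Big(b+\frac B{2I_0}\Big)
\]
channel uses, which gives the stated rate.
\end{IEEEproof}

We now choose the inner code at random, with all symbols i.i.d.\ according to $P_X$. Let $\iota(x;y)=\ln\frac{dW(\cdot|x)}{dP_Y}(y)$ be the information density, extended additively to blocks. Put $\ell=\ln J$ and $\tau=\ell+\ln\ell$, and assume $\ell\ge2$. Let $S(y)$ be the smallest $u$ with $\iota(x(u);y)\ge\tau$, and let $S(y)=0$ if there is none. Define
\[
\iota_k=\iota(x(U);Y_k),\qquad\pi=\Pr\{\iota_1\ge\tau\},\qquad\Lambda=\ln\big(1+e^{\ell-\iota_1}\big),
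\]
and let $h$ be the binary entropy function.

\begin{lemma}\label{lem:inner}
The averages of $A_1$, $A$ and $D$ over the random inner code satisfy
\begin{align*}
\bar A_1&\ge\ell-\E\Lambda,\\
\bar A&\ge\ell-\E\big[\Lambda\,{\bf 1}\{\iota_2<\tau,\ldots,\iota_K<\tau\}\big]-\ln3-(K-1)\pi,\\
\bar D&\le(K-1)\big[h(\pi)+h(\pi/\ell)+\pi\big].
\end{align*}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{theorem}\label{thm:gain}
There are absolute constants $c>0$ and $K_0$ with the following property. Consider the scalar Gaussian BC with equal SNRs $g\to0$, or independent copies of any very noisy channel~\eqref{eq:vn} with $\epsilon\to0$. Then
\[
\liminf\frac{\Cfb}C\ge1+c\quad\text{for every }K\ge2,\qquad\quad
\liminf\frac{\Cfb}C\ge1.13\quad\text{for every }K\ge K_0 .
\]
\end{theorem}

\begin{IEEEproof}
In the Gaussian case, let $X$ be uniform on $\{\pm1\}$, so that $\iota(X;Y)=g+\sqrt gXZ-\ln\cosh(\sqrt gY)$. In the discrete case, let $P_X$ achieve capacity, so that $\iota(x;y)=\epsilon(\xi(x,y)-\bar\xi(y))+O(\epsilon^2)$. In both cases $I_0\to0$ and $I_0/C\to1$, and the single-letter information density satisfies
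\[
\E[\iota|X]=I_0,\qquad{\rm Var}(\iota)=(2+o(1))I_0,\qquad\E|\iota-I_0|^3=o(I_0).
\]
The first identity follows from symmetry in the Gaussian case, and from the optimality conditions for $P_X$ in the discrete case. It implies that the information densities of different receivers are uncorrelated.

Fix $K$, $J$ and $\mu>0$, and take $b=\lceil\mu/I_0\rceil$. By Lyapunov's central limit theorem, $(\iota_1,\ldots,\iota_K)$ converges in distribution to $K$ independent ${\cal N}(\mu,2\mu)$ variables. The second moments are bounded, and $\Lambda$ is a Lipschitz function of $\iota_1$. The three bounds of Lemma~\ref{lem:inner} therefore converge to their values for these Gaussian variables, which we call $A_1^*$, $A^*$ and $D^*$.

For $1\le\beta<2$, the rate in Lemma~\ref{lem:exchange} exceeds $\beta I_0$ exactly when
\[
(2-\beta)A+\beta A_1-\beta D>2\beta bI_0 .
\]
This condition is linear in $(A,A_1,D)$. If it holds for the averages, it holds for some inner code. Hence $\liminf\Cfb/C\ge\beta$ as soon as
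\begin{align}\label{eq:cond}
(2-\beta)A^*+\beta A_1^*-\beta D^*>2\beta\mu .
\end{align}

Additional receivers can be ignored. It thus suffices to verify~\eqref{eq:cond} for $K=2$ with some $\beta>1$, and for one value of $K$ with $\beta=1.13$. From now on the $\iota_k$ are independent Gaussian variables, and the asymptotics refer to $\mu\to\infty$. We use two facts: $0\le\Lambda-(\ell-\iota_1)^+\le\ln2$, and the expectation in the bound on $\bar A$ equals $(1-\pi)^{K-1}\E\Lambda$.

\emph{Two receivers:} Let $\sigma=\sqrt{2\mu}$ and $J=\lceil e^{\mu+2\sigma}\rceil$. For a standard Gaussian $Z$, put
\[
q=\Pr\{Z\ge2\}=0.02275\ldots,\qquad\nu=\E(Z-2)^+=0.00849\ldots.
\]
Since $\ln\ell=o(\sigma)$, we have $\pi\to q$. Also $\E\Lambda=(2+\nu)\sigma+O(1)$. Therefore
\[
A_1^*=\mu-\nu\sigma+O(1),\qquad A^*=\mu+\big(q(2+\nu)-\nu\big)\sigma+o(\sigma),\qquad D^*=O(1).
\]
It follows that
\[
A^*+A_1^*-D^*-2\mu=\big(q(2+\nu)-2\nu+o(1)\big)\sigma,
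\]
and $q(2+\nu)-2\nu>0.028$. For a large enough $\mu$, condition~\eqref{eq:cond} holds at $\beta=1$. Being strict, it also holds at some $\beta=1+c$.

\emph{Many receivers:} Let $J=\lceil e^{2\mu}\rceil$. Then $\ln(1/\pi)=\mu/4+O(\ln\mu)$ and $\E\Lambda=\mu+O(1)$. Take $K=1+\lfloor1/\pi\rfloor$, so that $(K-1)\pi\le1$ and $(1-\pi)^{K-1}\to1/e$. Using $h(u)\le u\ln(e/u)$, we get
\[
A_1^*=\mu+O(1),\qquad A^*=(2-1/e)\mu+o(\mu),\qquad D^*\le\mu/4+o(\mu).
\]
For large $\mu$, condition~\eqref{eq:cond} then holds for any $\beta\ge1$ below
\[
\frac{2(2-1/e)}{2+(1-1/e)+1/4}=1.132\ldots,
\]
which completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:linear}
There is a $g_0>0$ such that $\Cfb>\Rlin(K,g)$ for every $K\ge2$ and every $0<g<g_0$. That is, linear feedback codes do not achieve the sum capacity of the Gaussian BC with equal SNRs and independent noises.
\end{corollary}
\begin{IEEEproof}
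We have $C=(1+o(1))g/2$ as $g\to0$. By Theorem~\ref{thm:gain}, $\Cfb>g/2$ for $K=2$ and all small $g$. The same then holds for every $K\ge2$. On the other hand, $\Rlin(K,g)\le g/2$ by~\eqref{eq:linlow}.
\end{IEEEproof}

\begin{remark}[Energy per bit]
With equal SNRs, the minimum energy per delivered bit is $E_b/N_0=\ln2$ without feedback. By~\eqref{eq:linlow}, it is the same with linear feedback. Theorems~\ref{thm:vector} and~\ref{thm:gain} show that with general feedback it is strictly smaller than $\ln2$, but never smaller than $\frac14\ln2$. The saving is thus positive, and at most $6.03$ dB for any number of receivers. $\square$
\end{remark}

\section{Discussions}\label{sec:disc}

\subsection{Interference and Layered Networks}

Theorem~\ref{thm:general} does not require a single transmitter. Consider any causal network in which the destinations hold no messages, and destination $k$ observes $H_kX_t+Z_{k,t}$ with independent noise. Here $X_t$ collects the signals of all the antennas that the destinations hear. Whatever the relays and the feedback links do, $X_t$ is a function of the messages, the past outputs at the destinations, and the noises at the other nodes. The last of these can be placed in $\omega$.

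Theorem~\ref{thm:vector} therefore bounds the sum rate by four times the \emph{nonfeedback} sum capacity of the BC obtained by pooling those antennas and their powers. This covers $K$-user Gaussian interference channels with feedback. It also covers multi-hop layered networks with full feedback, as in~\cite{HSZ}, whose last layer is Gaussian. No decode-and-forward assumption is needed.

\subsection{Open Problems}

We do not determine the exact capacity. For Gaussian channels with equal SNRs and many receivers, the low-SNR gain lies between $1.13$ and $4$, and its value is open. For unequal SNRs we bound the sum rate of every subset of receivers, and do not show that the whole region is within a constant factor of the nonfeedback region.

Theorem~\ref{thm:general} also applies to discrete channels that differ across receivers. Turning it into a bound on $\Cfb/C$ would require control of the nonfeedback capacity. That capacity is unknown in general, and can exceed Marton's inner bound~\cite{HLL}.

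\section{Conclusion}\label{sec:concl}

We compared a feedback code with a single observer by applying reverse hypercontractivity backward in time. The resulting converse does not depend on the number of receivers. It shows that feedback at most quadruples the sum capacity of a Gaussian broadcast channel with independent noises, and it determines the feedback sum capacity of the scalar channel to within two bits. In the very noisy regime, feedback provides a multiplicative gain that is bounded but strictly larger than one. In the Gaussian case this gain is out of reach of linear feedback codes.

\appendix[Proof of Lemma~\ref{lem:inner}]

All probabilities and expectations include the random choice of the inner code, and all entropies are conditioned on that code. Write $\iota_k(u)=\iota(x(u);Y_k)$. Given $(U,x(U),Y_1,\ldots,Y_K)$, the codewords $x(u)$ with $u\ne U$ are i.i.d.\ with law $P_X^b$, and $e^{\iota_1(u)}$ has conditional mean one.

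The posterior probability $\lambda(U|Y_1)$ of the transmitted index satisfies
\[
-\ln\lambda(U|Y_1)=\ln\Big(1+\sum_{u\ne U}e^{\iota_1(u)-\iota_1}\Big).
\]
By Jensen's inequality,
\begin{align}\label{eq:post}
\E\big[-\ln\lambda(U|Y_1)\,\big|\,U,x(U),Y_1,\ldots,Y_K\big]\le\Lambda .
\end{align}
Hence $H(U|Y_1)\le\E\Lambda$, which is the bound on $\bar A_1$.

Let ${\cal F}_j$ be the event that $\iota_j(u)\ge\tau$ for some $u\ne U$. A union bound and a change of measure give
\begin{align}\label{eq:false}
\Pr({\cal F}_j)\le J\,\E\big[e^{-\iota_j}{\bf 1}\{\iota_j\ge\tau\}\big]\le e^{\ell-\tau}\pi=\pi/\ell\le\tfrac12 .
\end{align}
Outside ${\cal F}_2$, the value $S_2$ equals $U$ if $\iota_2\ge\tau$, and equals $0$ otherwise. On ${\cal F}_2$ it takes at most $J$ values. Describing $S_2$ through the indicators of these two events, we obtain
\[
H(S_2|U)\le h(\pi)+h(\pi/\ell)+(\pi/\ell)\,\ell ,
\]
which is the bound on $\bar D$.

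Finally, let $\hat S$ be the first nonzero value among $S_2,\ldots,S_K$, with $\hat S=0$ if there is none. The function
\[
\lambda'(u)=\frac13\Big(\lambda(u|Y_1)+{\bf 1}\{u=\hat S\}+\frac1J\Big),\qquad u\in[1:J],
\]
sums to at most one. Therefore $H(U|Y_1,S_2,\ldots,S_K)\le\E[-\ln\lambda'(U)]$.

Let ${\cal F}={\cal F}_2\cup\cdots\cup{\cal F}_K$. We always have $\lambda'(U)\ge1/(3J)$ and $\lambda'(U)\ge\lambda(U|Y_1)/3$. If ${\cal F}$ does not occur and $\iota_j\ge\tau$ for some $j\ge2$, then $\hat S=U$ and $\lambda'(U)\ge\frac13$. Thus
\[
-\ln\lambda'(U)\le\ln3+\ell\,{\bf 1}_{\cal F}-{\bf 1}\{\iota_2<\tau,\ldots,\iota_K<\tau\}\ln\lambda(U|Y_1).
\]
The last indicator is a function of the variables conditioned on in~\eqref{eq:post}. Taking expectations and using~\eqref{eq:post} and~\eqref{eq:false} gives the bound on $\bar A$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Wang} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.

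\bibitem{Gatzianas} M. Gatzianas, L. Georgiadis, and L. Tassiulas, ``Multiuser broadcast erasure channel with feedback: Capacity and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.

\bibitem{BoradeZheng} S. Borade and L. Zheng, ``Euclidean information theory,'' in \emph{Proc. Int. Zurich Seminar on Communications}, 2008.

\bibitem{HuangZheng} S.-L. Huang and L. Zheng, ``The linear information coupling problems,'' arXiv:1406.2834, 2014.

\bibitem{HSZ} S.-L. Huang, C. Suh, and L. Zheng, ``Euclidean information theory of networks,'' arXiv:1505.04673, 2015.

\bibitem{CoverPombra} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.

\bibitem{Thomas} J. A. Thomas, ``Feedback can at most double Gaussian multiple access channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~5, 1987.

\bibitem{ElGamal} A. El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

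\bibitem{OzarowLeung} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{Kramer} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{Elia} N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49, no.~9, 2004.

\bibitem{AMF} E. Ardestanizadeh, P. Minero, and M. Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{ASW} S. Belhadj Amor, Y. Steinberg, and M. Wigger, ``MIMO MAC-BC duality with linear-feedback coding schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015.

\bibitem{Sato} H. Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

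\bibitem{GohariNair} A. Gohari and C. Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.

\bibitem{LvHV} J. Liu, R. van Handel, and S. Verd\'u, ``Second-order converses via reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, no.~2, 2019.

\bibitem{LiuOzgur} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~9, 2020.

\bibitem{Dueck} G. Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Information and Control}, vol.~46, no.~1, 1980.

\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{ShayevitzWigger} O. Shayevitz and M. Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

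\bibitem{VP} R. Venkataramanan and S. S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

\bibitem{Borell} C. Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.

\bibitem{VJG} S. Vishwanath, N. Jindal, and A. Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{YuCioffi} W. Yu and J. M. Cioffi, ``Sum capacity of Gaussian vector broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~9, 2004.

\bibitem{GLSW} M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{MOS} E. Mossel, K. Oleszkiewicz, and A. Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, no.~3, 2013.

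\bibitem{SlepianWolf} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{HLL} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\end{thebibliography}

\end{document}
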